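\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathscr K}
\renewcommand{\L}{\mathscr L}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathscr M}
\newcommand{\C}{\mathscr C}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\newcommand{\mtb}{\overline{\tb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Strongly invertible Legendrian links]{Stabilizations and Thurston--Bennequin numbers of strongly invertible Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
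We prove a sharp form of the stabilization theorem of Collari and Lisca for strongly invertible Legendrian links, which says exactly which stabilizations on the axis are needed. For knots, the answer is given by a third classical invariant. We then compute the maximal equivariant Thurston--Bennequin number for a large class of Montesinos knots, and show that its difference from the ordinary one takes every non-negative integer value. This proves the two general conjectures of Collari and Lisca. Of their three conjectures on specific knots, we prove the one on $9_{42}$ and disprove those on $m(10_{125})$ and $8_5$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Legendrian links with a strong inversion were introduced by Collari and Lisca~\cite{CL}. They proved equivariant versions of the Reidemeister theorem and of the Fuchs--Tabachnikov theorem~\cite{FT}, and made several conjectures about Thurston--Bennequin numbers. Since then, Framba~\cite{Fr} has obtained invariants of such knots from grid homology, and Torresani~\cite{To} has classified anti-invariant tight contact structures on some simple manifolds. As far as we know, the stabilization theorem has not been refined and the conjectures have remained open. This paper addresses both.

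We first fix the terminology. The involution $\tau(x,y,z)=(x,-y,-z)$ preserves the contact structure $\ker(dz-y\,dx)$ on $\R^3$. Its fixed set, the $x$-axis, is called the \emph{axis}. A link is \emph{strongly invertible} if $\tau$ maps each component to itself with two fixed points. These points cut the component into two \emph{halves}. An \emph{equivariant isotopy} is a smooth family of strongly invertible links. Two strongly invertible Legendrian links are \emph{equivalent} if they are joined by an equivariant isotopy through Legendrian links.

The stabilizations $S$ and $T$ of~\cite{CL} take place at a fixed point, and we call them \emph{axial}. We use the main result about them in the following form.

\begin{thm}[{\cite[Theorem~1.4]{CL}}]\label{t:CL}
Equivariantly isotopic strongly invertible Legendrian links become equivalent after finitely many axial stabilizations.
\end{thm}

There is a milder operation, the \emph{free stabilization}, which inserts a zig-zag away from the axis together with its image under $\tau$. We write $\L\approx\L'$ if $\L$ and $\L'$ become equivalent after free stabilizations.

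Let $p_1<\dots<p_{2m}$ be the fixed points of an $m$-component link. The tangent line at $p_j$ is perpendicular to the axis, and for a Legendrian link it is parallel to the $y$-axis. During an equivariant isotopy between two Legendrian links it therefore makes a whole number $v_j$ of counterclockwise half turns in the $(y,z)$-plane. We call $v\in\Z^{2m}$ the \emph{rotation vector} of the isotopy. In Section~\ref{s:stab} we label the two axial stabilizations at $p_j$ as $R_j^+$ and $R_j^-$. Let $R^v\L$ be obtained from $\L$ by applying, for each $j$, the one with the sign of $v_j$ exactly $|v_j|$ times.

\begin{thm}\label{t:stabs}
Let $\L$ and $\L'$ be strongly invertible Legendrian links with $m$ components, and let $v\in\Z^{2m}$. Then $R^v\L\approx\L'$ if and only if some equivariant isotopy from $\L$ to $\L'$ has rotation vector $v$. In particular, if free stabilizations are allowed, the least number of axial stabilizations that make $\L$ and $\L'$ equivalent is the minimum of $\sum_j|v_j|$ over all such isotopies.
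\end{thm}

For knots the answer is numerical.

\begin{defn}
The \emph{winding number} $\lambda(K)$ of a strongly invertible knot is $1/\pi$ times the total variation, with sign, of $\arg(y+iz)$ along either half of $K$, from $p_1$ to $p_2$. It is an integer when $K$ is Legendrian.
\end{defn}

\begin{cor}\label{c:knots}
Let $\K$ and $\K'$ be equivariantly isotopic strongly invertible Legendrian knots, each oriented by $\partial_y$ at its left fixed point.
\begin{enumerate}
\item The least number of axial stabilizations in Theorem~\ref{t:stabs} is $|\lambda(\K)-\lambda(\K')|$.
\item $\K$ and $\K'$ become equivalent after one and the same sequence of free stabilizations if and only if they have the same $\tb$, $\rot$ and $\lambda$.
\end{enumerate}
\end{cor}

Let $\mtb(K)$ be the maximal Thurston--Bennequin number of a knot type $K$. Following~\cite{CL}, let $\mtb_e(K)$ be the maximum over its strongly invertible Legendrian representatives. Call two strongly invertible knots \emph{conjugate} if they are related by an orientation-preserving diffeomorphism of $S^3=\R^3\cup\{\infty\}$ commuting with $\tau$. We write $\mtb_e(K,\tau)$ for the maximum within one conjugacy class.

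It is shown in~\cite[Proposition~1.7]{CL} that $\mtb_e=\mtb$ for $(2,2n+1)$-torus knots and twist knots. The same paper conjectures that equality fails in general. It also conjectures that a Legendrian representative $\K$ of a strongly invertible knot can be isotopic to its reversed Legendrian mirror $-\mu(\K)=-\tau(\K)$ without being isotopic to a strongly invertible Legendrian knot.

For $e\in\Z$, $k\ge1$ and rationals $0<t_i<1$, let $M(e;t_1,\dots,t_k)$ be the numerator closure of the sum of rational tangles $[t_1]+\dots+[t_k]+[e]$. Suppose that exactly one $t_i$ has even denominator. Then this Montesinos link is a knot, and it has a \emph{standard} strong inversion, which turns all the tangles over about a common horizontal axis. It is displayed by the front~\eqref{e:model} below.

For a rational $t\ne\frac12$ with $0<t<1$, put
\[
t'=\frac{t}{1-2t}\quad\text{if } t<\tfrac12,\qquad\qquad t'=2+\frac{t}{1-2t}\quad\text{if } t>\tfrac12 .
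\]
The denominator of $t'$ is smaller than that of $t$, and has the same parity. So a function $d\colon\Q\to\Z_{\ge0}$ is defined by
\[
d(0)=d(\tfrac12)=0,\qquad d(t)=d(t'),\qquad d(s+n)=d(s)+\max(0,-n)\quad(0\le s<1,\ n\in\Z).
\]

\begin{thm}\label{t:mont}
Let $K=M(e;t_1,\dots,t_k)$ be as above, with its standard strong inversion. If $e\ne-1$, then
\[
\mtb(K)-\mtb_e(K,\tau)=\max(0,-e-2)+\sum_{i=1}^k d(t_i),
\]
and both maxima are attained by explicit fronts.
\end{thm}

Every two-bridge knot occurs in the theorem, with $k=1$. As a consequence we obtain the two general conjectures, and~\cite[Conjecture~7.1]{CL}.

\begin{cor}\label{c:gap}
For $g\ge0$ let $K_g=M(-2-g;\frac12,\frac13,\frac17)$.
\begin{enumerate}
\item $\mtb(K_g)-\mtb_e(K_g)=g$.
\item If $g$ is a positive multiple of $4$, then $K_g$ has an oriented Legendrian representative $\K$ that is Legendrian isotopic to $-\mu(\K)$, but not to any strongly invertible Legendrian knot.
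\item $\mtb_e(9_{42})=-4$, whereas $\mtb(9_{42})=-3$.
\end{enumerate}
\end{cor}

The remaining two conjectures,~\cite[Conjectures~7.2 and~7.3]{CL}, are false.

\begin{prop}\label{p:counter}
There is a strongly invertible Legendrian knot of type $m(10_{125})$ with $\tb=-6$, and one of type $8_5$ with $(\tb,\rot)=(-11,2)$.
\end{prop}

\begin{rem}
We do not determine $\mtb_e$ for $e=-1$ in general. The ordinary number $\mtb$ is well known for two-bridge and adequate links~\cite{Ng01,Ka}, so the content of Theorem~\ref{t:mont} is its equivariant half. The proof adds two copies of the axis to the knot and finds a normal ruling. Parallel strands were used to produce rulings in a solid torus by Lavrov and Rutherford~\cite{LR}.
\end{rem}

In Section~\ref{s:stab} we study the stabilizations, and in Section~\ref{s:proof} we prove Theorem~\ref{t:stabs} and Corollary~\ref{c:knots}. Section~\ref{s:rul} gives a criterion for equivariant maximality, from which we deduce Theorem~\ref{t:mont} in Section~\ref{s:mont}. Section~\ref{s:conj} deals with the conjectures.

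\section{Axial and free stabilizations}\label{s:stab}

We work with generic fronts that are symmetric about the axis. The fixed points are the cusps on the axis. To \emph{curl} a cusp means to let its two branches cross just next to it. Away from the axis this is an ordinary stabilization.

In~\cite[Definition~4.1]{CL}, the operation $T$ curls a cusp on the axis. The operation $S$ replaces it by three cusps, of which the middle one lies on the axis and points the opposite way. Define
\[
R_j^+=\begin{cases}T&\text{if $p_j$ is a right cusp,}\\ S&\text{if $p_j$ is a left cusp,}\end{cases}
\]
and let $R_j^-$ be the other operation. Among the equivariant Reidemeister moves of~\cite[Theorem~1.3]{CL}, only $CR$ changes the direction of a cusp on the axis, and it allows us to choose that direction at will. By~\cite[Lemmas~4.3 and~4.4]{CL}, a $CR$ move at $p_j$ interchanges $S$ and $T$ there, and all other moves commute with both. Hence $R_j^\pm$ is well defined on equivalence classes.

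Orient each component. The two zig-zags of a free stabilization have the same sign, because $\tau$ reverses both the orientation and the $z$-direction. A zig-zag can be slid along a half of its component, inside a neighborhood disjoint from its own image under $\tau$. So a free stabilization depends only on the component and the sign. Free stabilizations commute with each other and with axial ones. Thus $\approx$ is an equivalence relation, and it is respected by each $R_j^\pm$.

\begin{lem}\label{l:action}
The operations $R^v$ define an action of $\Z^{2m}$ on $\approx$-classes, in which $R_j^-$ is the inverse of $R_j^+$. If $R^v\L\approx\L'$, then some equivariant isotopy from $\L$ to $\L'$ has rotation vector $v$.
\end{lem}

\begin{proof}
Stabilizations at different fixed points have disjoint supports, so they commute. Applying $S$ twice to a cusp creates a symmetric pair of zig-zags. On a right cusp this composition is $R_j^+R_j^-$, and on a left cusp it is $R_j^-R_j^+$. This proves the first claim.

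Equivalences and free stabilizations are realized by isotopies with rotation vector $0$. It remains to treat $R_j^\pm$. After a $CR$ move we may assume that $R_j^+$ curls a right cusp, or that $R_j^-$ curls a left cusp. Near the cusp, each half of the front is a graph $z=f(x)$, both before and after curling. At a zero of $f$, the angle $\arg(y+iz)=\arg(f'+if)$ passes through a multiple of $\pi$, increasing with $x$. Curling creates one new zero. So it changes the angle at the fixed point by $+\pi$ for a right cusp, and by $-\pi$ for a left cusp. Linear interpolation in cylindrical coordinates about the axis gives an equivariant isotopy with $v_j=\pm1$ and all other entries $0$.
\end{proof}

Rotation by $\pi$ about the axis is an equivariant isotopy from $\L$ to itself, with rotation vector $\mathbf 1=(1,\dots,1)$. The next lemma is its Legendrian counterpart.

\begin{lem}\label{l:twist}
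$R^{\mathbf 1}\L\approx\L$.
\end{lem}

\begin{proof}
Cut the front by vertical lines into blocks. Each block contains a single crossing or cusp on the axis, or a symmetric pair of crossings or cusps.

On $2n$ strands, the crossing blocks satisfy the braid relations of type $B_n$ up to equivalence. These are planar isotopies, symmetric triple point moves, and the move $XX$ of~\cite{CL}. Let $\Delta$ be the positive half twist, that is, the product of crossing blocks given by a reduced word for the longest element of the Coxeter group $B_n$. Any two reduced words differ by braid relations, and the longest element is central. Hence $\Delta$ is well defined and commutes with every crossing block.

Let $\ell$ be a block of left cusps, and let $\ell^c$ be the same block with its cusps curled. In $\ell\Delta$, choose the reduced word so that the two branches of each new cusp run side by side and cross only at the very end. Retract each cusp along its pair of branches. This uses symmetric moves of a cusp past a strand, and the moves $CC$ and $CX$. We obtain an equivalence between $\ell\Delta$ and $\Delta\ell^c$, where the second half twist has fewer strands. In the same way, for a block $r$ of right cusps, $r^c\Delta$ is equivalent to $\Delta r$.

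Now curl all right cusps of the front. Insert the empty half twist at the far right, and move it to the far left, where it is empty again. The result is the original front with all left cusps curled. Curling a symmetric pair of cusps is a free stabilization. Therefore $R^{a}\L\approx R^{-b}\L$, where $a$ and $b$ are the indicator vectors of the right and left cusps on the axis. Since $a+b=\mathbf 1$, the claim follows from Lemma~\ref{l:action}.
\end{proof}

\section{The proof of Theorem~\ref{t:stabs}}\label{s:proof}

The winding number varies continuously in an equivariant isotopy of knots. If the isotopy goes from $\K$ to $\K'$ and has rotation vector $v$, then
\begin{equation}\label{e:lambda}
\lambda(\K')-\lambda(\K)=v_2-v_1 .
\end{equation}
Two components are \emph{interleaved} if their fixed points alternate along the axis.

\begin{lem}\label{l:loop}
In an equivariant isotopy from a link to itself, the tangent lines turn by the same amount at the two fixed points of a component, and at the four fixed points of two interleaved components.
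\end{lem}

\begin{proof}
The order of the fixed points is preserved, so each component returns to itself. The first claim follows from~\eqref{e:lambda}.

For the second, traverse the isotopy twice, so that each half returns to itself. Let $A$ be a half with ends $p,q$, and $B$ a half with ends $p',q'$, where $p<p'<q<q'$. Remove from $B$ a short initial segment at $p'$. Close it up by an arc that runs very near the axis, turns about it through an angle $\varphi$ between $p'$ and $q$, passes $q$ on the side opposite to $A$, and then follows the axis to $q'$.

The directions of $B$ at $p'$ and of $A$ at $q$ determine $\varphi$ modulo $2\pi$. Adding $2\pi$ to $\varphi$ changes the linking number of the closed curve with $A\cup[p,q]$ by $\pm1$. So there is a unique $\varphi\in\R$ for which this linking number is zero. It varies continuously during the isotopy, and its total change is the turning angle at $q$ minus the turning angle at $p'$. At the end it has its initial value, so the two angles agree.
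\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stabs}]
One implication is part of Lemma~\ref{l:action}. For the other, take an equivariant isotopy from $\L$ to $\L'$ with rotation vector $v$, and extend it to an ambient equivariant isotopy.

Whenever $p_j$ and $p_{j+1}$ lie on different components, add a strongly invertible Legendrian knot whose fixed points lie just left of $p_j$ and just right of $p_{j+1}$. It is interleaved with both components. Choose these knots disjoint from $\L$ and from each other, and call their union $\C$.

The ambient isotopy carries $\C$ to a smooth link disjoint from $\L'$. Keeping $\L'$ fixed, isotope it equivariantly to a Legendrian link $\C'$. To do so, straighten it in the $y$-direction near its fixed points, approximate one half of each component by a Legendrian arc, and apply $\tau$. We now have an equivariant isotopy from $\L\cup\C$ to $\L'\cup\C'$, whose rotation vector $\tilde v$ restricts to $v$.

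By Theorem~\ref{t:CL} and Lemma~\ref{l:action}, there is a vector $w$ with $R^w(\L\cup\C)\approx\L'\cup\C'$, and $w$ is also the rotation vector of an isotopy between these links. Hence $w-\tilde v$ is the rotation vector of an isotopy from $\L\cup\C$ to itself. By Lemma~\ref{l:loop} and the choice of $\C$, all its entries equal one integer $c$. Deleting $\C$ and $\C'$ gives $R^{v+c\mathbf 1}\L\approx\L'$. By Lemma~\ref{l:twist}, $R^v\L\approx\L'$.

Finally, suppose that axial stabilizations on the two links make them $\approx$-equivalent. Let $u$ and $u'$ be their signed counts at the fixed points. Then $R^{u-u'}\L\approx\L'$, and at least $\sum_j|u_j-u'_j|$ stabilizations were used. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:knots}]
We can add any multiple of $(1,1)$ to a rotation vector by rotating about the axis. So the rotation vectors of isotopies from $\K$ to $\K'$ are exactly the solutions of~\eqref{e:lambda}. This gives (1).

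For (2), equivalences and free stabilizations preserve $\lambda$ and the chosen orientation, and a free stabilization changes $(\tb,\rot)$ by $(-2,\pm2)$. So the three equalities are necessary. Conversely, suppose they hold. By (1), the knots become equivalent after $a_\pm$ free stabilizations of sign $\pm$ on $\K$ and $a'_\pm$ on $\K'$. Comparing $\tb$ and $\rot$ gives $a_++a_-=a'_++a'_-$ and $a_+-a_-=a'_+-a'_-$. Hence $a_\pm=a'_\pm$.
\end{proof}

\begin{rem}
Theorem~1.4 of~\cite{CL} mentions only $S$-stabilizations. This must be read as the operation on diagrams, which together with $CR$ produces both $R_j^+$ and $R_j^-$. For the operations on knots of~\cite[Definition~4.2]{CL}, both types are needed. Indeed, there $S$ is $R_1^+$ or $R_2^-$, so it preserves $\tb-\lambda$, while $T$ lowers $\tb-\lambda$ by $2$. Thus $S(\K,p)$ and $T(\K,p)$ never become equivalent under $S$ alone.
\end{rem}

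\section{Normal rulings and the axis}\label{s:rul}

We write fronts as words, read from left to right, with strands numbered from the top. The letter $\si_i$ is a crossing of strands $i$ and $i+1$, with the descending strand on top. The letter $l_i$ is a left cusp creating strands $i$ and $i+1$, and $r_i$ is a right cusp joining them. Recall that $\tb$ is the writhe minus the number of right cusps.

A \emph{state} is a partition of the strands on a vertical line into pairs. We write it as a string in which paired strands carry the same letter. A letter shown only once is paired with a strand that is not displayed. Two pairs are \emph{interlaced} if they occur in the order $abab$. A (ungraded) \emph{normal ruling} assigns a state to each gap between letters of the word, subject to these rules.
\begin{itemize}
\item At a cusp, the two branches are paired, and the other pairs are unchanged.
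\item At a crossing, the two strands are not paired. Either their letters are exchanged, or the state stays the same. The second case is a \emph{switch}, and it is allowed only if the two pairs involved are not interlaced.
\end{itemize}

\begin{thm}[Rutherford~\cite{Ru}]\label{t:Ru}
A Legendrian link whose front has a normal ruling maximizes $\tb$ in its oriented link type.
\end{thm}

Let $\K$ be a strongly invertible Legendrian knot. On an interval containing its $x$-range in the interior, choose functions $f_1>f_2$ with $f_1f_2>0$ at both fixed points. For small $\varepsilon>0$, the graphs of $\varepsilon f_1$ and $\varepsilon f_2$ are fronts of Legendrian arcs disjoint from $\K$, since $\K$ meets the axis only at the fixed points and is tangent to $\partial_y$ there. Close the first graph by two cusps and an arc above the whole front, and the second by two cusps and an arc below it. This gives unknots $\U_1,\U_2$ with $\tb=-1$.

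We call $\K\cup\U_1\cup\U_2$ an \emph{axial extension} of $\K$. Up to Legendrian isotopy it depends only on the signs of the $f_i$ at the two fixed points, because the pairs $(f_1,f_2)$ with given signs form a convex set.

\begin{prop}\label{p:crit}
If an axial extension of $\K$ has a normal ruling, then $\tb(\K')\le\tb(\K)$ for every strongly invertible Legendrian knot $\K'$ conjugate to $\K$.
\end{prop}

\begin{proof}
Let $F\subset S^3$ be the axis together with $\infty$. A \emph{push-off} of $F$ is a small section of its normal bundle whose value at each fixed point is not tangent to $\K$. In the normal plane at a fixed point, the section lies on one of the two sides of $\K$. By convexity, its isotopy class in $S^3\setminus\K$ depends only on these two choices of side.

To describe an axial extension smoothly, take $f_1-f_2$ to be a small constant. The two closing arcs can be flattened into the sphere $\{y=0\}\cup\{\infty\}$, outside a box containing $\K$, and there they are parallel to $F$. So $\U_1$ is isotopic to a push-off of $F$, and $\U_2$ to a parallel copy of it with linking number zero. The four choices of signs give the four choices of sides.

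A diffeomorphism that conjugates $\K$ to $\K'$ preserves $F$, push-offs and linking numbers. It therefore carries the given extension to a link smoothly isotopic to an axial extension of $\K'$. Orient the two links compatibly. The $\tb$ of a link is the sum of the $\tb$ of its components plus twice the sum of their linking numbers. The linking numbers agree, and all four added unknots have $\tb=-1$. So Theorem~\ref{t:Ru} gives the inequality.
\end{proof}

\section{Maximal equivariant fronts of Montesinos knots}\label{s:mont}

We write $\cong$ for an isotopy of smooth diagrams that preserves the writhe. In smooth diagrams we also allow $\si_i^{-1}$. The \emph{reverse} $\overline W$ of a word is obtained by reading it backwards and interchanging $l_i$ and $r_i$. Reversal preserves $\cong$, and it turns rulings into rulings. We write $\langle W\rangle$ for $W$ placed on the middle strands, and $1$ for the empty word on two strands. We often use the planar isotopies
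\begin{equation}\label{e:slide}
l_i\si_{i+1}^{\pm1}\cong l_{i+1}\si_i^{\mp1},\qquad \si_{i+1}^{\pm1}r_i\cong\si_i^{\mp1}r_{i+1}.
\end{equation}
For instance, the symmetric word $E=l_1l_3\si_2\si_1\si_3$ satisfies
\[
E\cong l_1l_2\si_3^{-1}\si_1\si_3\cong l_1l_2\si_1\cong l_1l_3\si_2^{-1}.
\]

Consider the following words, each with two strands at either end:
\begin{gather*}
P=\si_1,\qquad H=l_2\si_1\si_3r_2,\qquad N=\langle E\rangle\, r_5r_1,\qquad C=l_3\si_2r_1,\qquad C'=l_1\si_2r_3,\\
\alpha(W)=l_2l_4\,\langle W\rangle\,\si_1\si_5\,r_4r_2,\qquad
\beta(W)=\langle E\rangle\,\langle W\rangle\,\si_1\si_5\,\langle\overline E\rangle .
\end{gather*}
Here $\langle E\rangle=l_2l_4\si_3\si_2\si_4$. The words $P,H,N$ are symmetric, and $\alpha$ and $\beta$ preserve symmetry. Of these words, only $H$ has cusps on the axis. The words $C$ and $C'$, which are interchanged by $\tau$, are the twist tangles used in~\cite{ENV}.

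With the convention that $\si_1$ is the tangle $[1]$, the word $H$ is $[\frac12]$. By~\eqref{e:slide} we have $N\cong C\cong C'\cong\si_1^{-1}$. The word $\alpha(W)$ is the vertical stack of $[1]$, $W$ and $[1]$. Also $\beta(W)\cong\alpha(\si_1^{-1}W\si_1^{-1})$. So if $W$ is the rational tangle $[s]$, then $\alpha(W)$ and $\beta(W)$ have fractions $s/(2s+1)$ and $(s-2)/(2s-3)$.

We can now define a symmetric front $W_t$ of the tangle $[t]$, for each $t\in\Q$:
\begin{gather*}
W_0=1,\qquad W_{1/2}=H,\qquad W_t=\alpha(W_{t'})\ \ (0<t<\tfrac12),\qquad W_t=\beta(W_{t'})\ \ (\tfrac12<t<1),\\
W_{s+n}=W_sP^n,\qquad W_{s-n}=W_sN^n\qquad(0\le s<1,\ n\ge1).
\end{gather*}
Note that $t'>0$ in the case of $\alpha$, and $t'<1$ in the case of $\beta$. The word $W_t$ contains $d(t)$ copies of $N$. It contains one $H$ if $t$ has even denominator, and none otherwise. Put
\begin{equation}\label{e:model}
\M=\begin{cases}
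l_1l_3\,\langle W_{t_1}\cdots W_{t_k}P^{e}\rangle\, r_3r_1 & e\ge0,\\
E\,\langle W_{t_1}\cdots W_{t_k}N^{-e-2}\rangle\,\overline E & e\le-2.
\end{cases}
\end{equation}
This is a symmetric front of $M(e;t_1,\dots,t_k)$ with two cusps on the axis.

Let $\check W$ be the word obtained from $W$ by replacing each $N$ by $C$. Let $\widehat W$ be the word obtained by adding the two graphs of an axial extension. We take $f_1>0>f_2$ at each crossing on the axis, both functions positive at the left cusp of $H$, and both negative at its right cusp. With $Y=\si_3\si_5\si_4\si_3\si_5\si_2\si_6$, this gives
\begin{gather*}
\widehat P=\si_1\si_3\si_2\si_1\si_3,\qquad
\widehat H=l_4\,\si_3\si_2\,\si_1\si_5\,\si_4\si_3\,r_2,\qquad
\widehat N=l_2l_6\,Y\,r_7r_1,\\
\widehat{\alpha(W)}=l_2l_6\,\langle\widehat W\rangle\,\si_1\si_7\,r_6r_2,\qquad
\widehat{\beta(W)}=l_2l_6\,Y\,\langle\widehat W\rangle\,\si_1\si_7\,\overline Y\,r_6r_2 .
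\end{gather*}

Consider a word with two, or four, strands at each end, placed inside a larger front. Call it \emph{open} if it has a ruling from a state back to the same state whenever its incoming strands lie in distinct, pairwise non-interlaced pairs. Call it \emph{closed} if it has a ruling from the pairing $aa$, respectively $aabb$, back to the same pairing. Both properties are preserved by concatenation.

\begin{lem}\label{l:rul}
The words $\check W_t$ and $\widehat W_t$ are open for $t\ge0$ and closed for $t<1$.
\end{lem}

\begin{proof}
The empty word is both open and closed. By induction, it suffices to prove the following for each of the two versions: $P$ is open; $N$ is closed; $H$ is both; $\alpha(W)$ is both if $W$ is open; and $\beta(W)$ is both if $W$ is closed. We use repeatedly that a pair of adjacent strands is interlaced with no other pair.

\smallskip\noindent\textbf{The words $\check W$.}
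The incoming state is $ab$, where $a=b$ in the closed case. For $P$, $C$ and $H$, switch at every crossing.

In $\alpha(W)$, the left cusps give $auuvvb$. The middle strands lie in non-interlaced pairs, so we can rule $W$. Then switch at $\si_1$ and $\si_5$.

In $\beta(W)$, switch only at the last crossing of $\langle E\rangle$. This gives
\[
auuvvb\to auvuvb\to avuuvb\to avuuvb .
\]
Now rule the closed word $W$, switch at $\si_1$ and $\si_5$, and reverse the first steps.

\smallskip\noindent\textbf{The words $\widehat W$.}
The incoming state is $abcd$, where $a=b$ and $c=d$ in the closed case. In either case $b$ and $c$ are distinct and not interlaced. For $\widehat P$, switch at every crossing.

For $\widehat H$ in the open case, switch only at $\si_1$ and $\si_5$. In the closed case, switch only at the two letters $\si_3$. The states after $l_4$, $\si_3\si_2$, $\si_1\si_5$, $\si_4\si_3$ and $r_2$ are respectively
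\begin{align*}
&abcuud,\quad aubcud,\quad aubcud,\quad auubcd,\quad abcd;\\
&aacuuc,\quad acauuc,\quad caaucu,\quad caacuu,\quad ccuu.
\end{align*}

In the other three words, $l_2l_6$ gives the state $auubcvvd$. Its middle strands $u,b,c,v$ lie in distinct non-interlaced pairs. For $\alpha(W)$ we can therefore rule $\widehat W$, and then switch at $\si_1$ and $\si_7$.

In $Y$, switch at the first two crossings and at none of the last four. The resulting state is
\begin{equation}\label{e:Y}
ab\,uuvv\,cd\quad\text{if we switch at $\si_4$},\qquad\qquad ac\,uuvv\,bd\quad\text{if we do not}.
\end{equation}
For $\widehat N$, the first option gives $aauuvvcc$, and the right cusps leave $uuvv$.

For $\beta(W)$ in the open case, take the first option and rule the closed word $\widehat W$. Then switch at $\si_1$ and $\si_7$, and reverse the first steps.

For $\beta(W)$ in the closed case, take the second option, which gives $ac\,uuvv\,ac$. Rule $\widehat W$, and pass $\si_1$ and $\si_7$ without switching. This gives $ca\,uuvv\,ca$, which is the same pairing. Again reverse the first steps.
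\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mont}]
Let $W$ be the word in brackets in~\eqref{e:model}. By Lemma~\ref{l:rul} and its proof, $\check W$ and $\widehat W$ are open if $e\ge0$, and closed if $e\le-2$.

The front $\check\M$ has a ruling. Indeed, $l_1l_3$ gives the state $uuvv$, as required for an open word, and $E$ can be ruled to give $vuuv$, as required for a closed one. The right end is ruled by reversal. By Theorem~\ref{t:Ru}, $\mtb(K)=\tb(\check\M)$.

The axial extension of $\M$ is
\[
l_1l_3\;l_2l_6\,\langle\widehat W\rangle\, r_6r_2\;r_3r_1
\qquad\text{or}\qquad
l_1l_3\;l_2l_6\,Y\,\langle\widehat W\rangle\,\overline Y\, r_6r_2\;r_3r_1 ,
\]
for $e\ge0$ and $e\le-2$ respectively. After the four left cusps the state is $auuacvvc$, as required for an open word. By~\eqref{e:Y}, the word $Y$ takes it to $aauuvvcc$, as required for a closed one. So the extension has a ruling, and Proposition~\ref{p:crit} gives $\mtb_e(K,\tau)=\tb(\M)$.

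Replacing $N$ by $C$ preserves the writhe and removes one right cusp. Hence $\tb(\check\M)-\tb(\M)$ is the number of copies of $N$ in $\M$, which is $\max(0,-e-2)+\sum_i d(t_i)$.
\end{proof}

\section{The conjectures of Collari and Lisca}\label{s:conj}

To pass from $\mtb_e(K,\tau)$ to $\mtb_e(K)$ we use the following facts.
\begin{itemize}
\item A hyperbolic knot has at most two strong inversions up to conjugacy, and at most one if it has no cyclic or free period $2$~\cite[Proposition~3.1]{Sa}.
\item A Montesinos knot with three tangles whose denominators $q_i\ge2$ are distinct and satisfy $\sum1/q_i<1$ is hyperbolic~\cite{Oe}. Its orientation-preserving symmetry group has order two~\cite{BZ}.
\item The knot $9_{42}$ is hyperbolic, with symmetry group of order two~\cite{KS}.
\end{itemize}
Hence $K_g$ and $9_{42}$ each have a single strong inversion up to conjugacy.

\begin{proof}[Proof of Corollary~\ref{c:gap}]
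We have $d(\frac17)=d(\frac15)=d(\frac13)=d(1)=0$. So (1) follows from Theorem~\ref{t:mont}.

For (2), let $g=4j$ and
\[
\K=E\,\langle W_{1/2}W_{1/3}W_{1/7}\,C^{2j}(C')^{2j}\rangle\,\overline E .
\]
This front has the same knot type and the same $\tb$ as $\check\M$. Thus $\tb(\K)>\mtb_e(K_g)$, and $\K$ is not Legendrian isotopic to a strongly invertible Legendrian knot.

The front of $\tau(\K)$ is the same word with $C$ and $C'$ interchanged. Up to planar isotopy, $C^2=l_3l_5\si_4\si_2r_1r_1$. This is the $2$-copy of the zig-zag $l_2r_1$, that is, its union with a small vertical translate. Likewise $(C')^2$ is the $2$-copy of the opposite zig-zag. Zig-zags can be moved past each other by a local Legendrian isotopy~\cite[Lemma~4.3]{FT}, and the $2$-copy follows along. So $\K$ is Legendrian isotopic to $\tau(\K)$ by an isotopy that fixes $H$. Since $\tau$ reverses the orientation near the cusps of $H$, this isotopy takes $\K$ to $-\mu(\K)$.

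For (3), the knot $M(-2;\frac12,\frac23,\frac35)$ is the mirror image of the knot with Conway symbol $22,3,2-$, so it is one of the two chiralities of $9_{42}$. We have $d(\frac23)=d(0)=0$ and $d(\frac35)=d(-1)=1$. The front $\M=E\langle H\,\beta(1)\,\beta(N)\rangle\overline E$ has writhe $5$ and nine right cusps. Hence $\mtb_e=-4$ and $\mtb=-3$. The latter value identifies the chirality with the one in~\cite{CL}.
\end{proof}

\begin{rem}
It was observed in~\cite{CL} that the known maximal representative of $9_{42}$ is not isotopic to its reversed Legendrian mirror; see~\cite{DS} for results of this kind. Our proof needs no list of maximal representatives.
\end{rem}

\begin{rem}
A gap already occurs with eight crossings. Since $18\cdot(-8)\equiv1\pmod{29}$, the knots $M(1;\frac{11}{18})$ and $M(-4;\frac38)$ are the same chirality of the hyperbolic two-bridge knot $8_{13}$. For the two standard inversions, Theorem~\ref{t:mont} gives differences $1$ and $2$. So these inversions are not conjugate, there are no others, and $\mtb_e=\mtb-1$ for this knot.
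\end{rem}

\begin{proof}[Proof of Proposition~\ref{p:counter}]
On six strands, let $V$ consist of $C$ on the top two and $C'$ on the bottom two. It is symmetric, has two right cusps, and satisfies $V\cong\si_1^{-1}\si_5^{-1}$. Put
\[
\Lambda=l_1l_2l_4\;\si_1\si_5\;\si_3\si_2\si_4\si_3\;\si_1\si_5\;\si_2\si_4 .
\]
The two fronts are
\[
\K_1=\Lambda\,V\,\si_2\si_4\,\si_1\si_3\si_5\;r_4r_2r_1,\qquad\qquad \K_2=\Lambda\,V\,\overline\Lambda .
\]
Each is symmetric, with two cusps on the axis and five right cusps in all.

The $13$ crossings of $\Lambda\si_1\si_3\si_5$ bring the six strands into the order $6,4,5,2,3,1$. This permutation has $13$ inversions. So the crossings form the positive permutation braid that reverses the blocks $\{1\},\{2,3\},\{4,5\},\{6\}$. Sliding the two inner cusps through this braid gives
\begin{equation}\label{e:Lambda}
\Lambda\cong l_1\si_1\;l_2l_4\;\si_1^{-1}\si_3^{-1}\si_5^{-1}.
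\end{equation}
The curl $l_1\si_1$ contributes $-1$ to the writhe and does not affect the knot type.

Put $a=\si_4$ and $b=\si_5$. The closure of a $3$-braid $w$ in $a$ and $b$ is $l_1l_2l_3\,w\,r_3r_2r_1$. A crossing $\si_1$ or $\si_2$ can be slid around the nested right cusps, where it becomes $b$ or $a$ respectively. Consider
\[
\Pi(m,n)=l_1l_2l_4\;\si_1^{n}\si_3^{-2}\si_5^{m}\;r_4r_2r_1 .
\]
Turning the page by a right angle shows that this is the numerator closure of $[-1/n]+[\frac12]+[-1/m]$. Applying~\eqref{e:slide} to the two letters $\si_3^{-1}$ shows that it is also the closure of $ab^mab^n$, with writhe $m+n+2$.

\smallskip\noindent\textbf{The knot $\K_1$.}
By~\eqref{e:Lambda}, after removing one curl we obtain
\[
l_1l_2l_4\;\si_3^{-1}\,(\si_1^{-2}\si_2\si_1)(\si_5^{-2}\si_4\si_5)\,\si_3\;r_4r_2r_1 .
\]
Use $l_4\si_3^{-1}\cong l_3\si_4$ and $\si_3r_4\cong\si_4^{-1}r_3$, and slide the first bracket around the right cusps. The result is the closure of
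\[
a\,(b^{-2}ab)\,a^{-1}\,(ba\,b^{-2})=ab^{-3}(ab^2a)b^{-2}=ab^{-6}(ab^2a)b .
\]
Here we used that $aba^{-1}=b^{-1}ab$ and that $ab^2a$ commutes with $b$. The last braid is conjugate to $b^{-6}ab^2(aba)=b^{-6}ab^3ab$, and hence to $ab^{-5}ab^3$.

So $\K_1$ has the type of $\Pi(-5,3)$, which is $M(-1;\frac15,\frac23,\frac12)$, with Conway symbol $5,21,2-$. This is a chirality of $10_{125}$. The writhe of the front is $0-1$, so $\tb(\K_1)=-6$.

The mirror image is $M(-2;\frac12,\frac13,\frac45)$. Its front $E\langle H\,\alpha(P)\,\beta(\beta(1))\rangle\overline E$ has writhe $5$ and nine right cusps, so it has $\tb=-4$. Therefore $\K_1$ has the chirality whose maximal Thurston--Bennequin number is $-6$~\cite{Ng12}. This is the knot $m(10_{125})$ of~\cite{CL}.

\smallskip\noindent\textbf{The knot $\K_2$.}
By~\eqref{e:Lambda} and its reverse, removing two curls from $\K_2$ leaves $\Pi(-3,-3)$. This is $M(0;\frac13,\frac12,\frac13)=8_5$. The writhe of the front is $-4-2$, so $\tb(\K_2)=-11$. This value is maximal, since the front~\eqref{e:model} of this knot has writhe $-4$, seven right cusps and no copy of $N$.

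Orient $\K_2$ so that, just after $l_1l_2l_4$, strands $2$, $4$ and $6$ run to the right. The same then holds just before $r_4r_2r_1$. Of these six cusps, three are traversed upwards and three downwards. The top two strands run through $V$ to the right, and the bottom two run to the left. So all four cusps of $V$ are traversed downwards. Hence $\rot(\K_2)=(7-3)/2=2$.
\end{proof}

\end{document}
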